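\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\m}{\mathfrak m}

\title{The inverse problem for the Takeuchi correspondence:\\
quantum homogeneous spaces and Gorenstein algebras}
\author{Claude}
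\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a line bundle, which finitely generated commutative algebras
occur as admissible elements of the Galois connection between coideal subalgebras
and generalised quotients of a Hopf algebra. Such algebras are called quantum
homogeneous spaces. We show that they are always Gorenstein and equidimensional.
Conversely, the total space of the canonical bundle of any equidimensional
Gorenstein affine scheme with a rational point is a quantum homogeneous space.
No line bundle is needed for hypersurfaces, so every plane curve with a rational
point is a quantum homogeneous space. In characteristic other than two we also
show that a reduced irreducible cone is a quantum homogeneous space if and only
if it is Gorenstein, and that every Gorenstein singularity occurs on one.

\medskip\noindent\textbf{Key-words:} Galois connection, Hopf algebra, coideal
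subalgebra, admissible object, quantum homogeneous space, Gorenstein algebra,
Frobenius algebra.
\end{abstract}

\section*{Introduction}

The Galois theory of a Hopf algebra \(H\) goes back to Takeuchi \cite{Ta79}, who
gave an algebraic form to the relation between subgroups of an affine group and
its homogeneous spaces. There is a Galois connection
\begin{equation}\label{eq:connection}
 \mathsf{Sub}_{\mathit{gen}}(H)\rightleftarrows\mathsf{Quot}_{\mathit{gen}}(H),
 \qquad B\mapsto H/HB^+,\quad Q\mapsto{}^{co\,Q}H,
\end{equation}
between right coideal subalgebras and quotients by left ideal coideals. Masuoka
\cite{Ma94} and Schauenburg \cite{Sc98} showed that it restricts to a bijection
between \emph{admissible} objects, those over which \(H\) is faithfully flat or
faithfully coflat. Szamotulski \cite[\S\S4.4, 4.6]{Sz13}, working with the mirror
convention, characterised the closed elements by bijectivity of canonical maps
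and extended the bijection to Hopf--Galois extensions. Skryabin \cite{Sk25}
extended it to flat closed subalgebras.

These results describe how the two sides of \eqref{eq:connection} determine each
other. They do not say which algebras the correspondence classifies. That is
its inverse problem, and it is the subject of this work.

\begin{definition*}
A finitely generated commutative algebra \(B\) over a field \(k\), or the scheme
\(\Spec B\), is a \textbf{quantum homogeneous space} if \(B\) is isomorphic to a
right coideal subalgebra of a Hopf algebra \(H\) with bijective antipode, and
\(H\) is faithfully flat as a left and as a right \(B\)-module.
\end{definition*}

The counit gives a rational point of \(\Spec B\). If \(H\) is commutative, then
\(\Spec B\) is an ordinary homogeneous space, hence smooth in characteristic
zero. For noncommutative \(H\) singularities appear. Kr\"ahmer \cite{Kr12}
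observed that the cusp is a quantum homogeneous space. Kr\"ahmer and Tabiri
\cite{KT17} proved the same for the nodal cubic and asked which affine varieties
are quantum homogeneous spaces. Brown and Tabiri \cite{BT} treated the curves
\(g(x)=f(y)\) in which each of \(f,g\) is a monomial or has degree at most five.
The case of a general plane curve was left open there. Restrictions on \(B\) have
been obtained under hypotheses on \(H\). For instance, Skryabin \cite{Sk07} showed
that a finite dimensional coideal subalgebra of a weakly finite Hopf algebra is
Frobenius, and Liu and Wu \cite{LW12} obtained Gorenstein properties inside
certain noetherian Hopf algebras. We prove the following.

\begin{mtheorem}
Let \(X=\Spec B\) be an affine scheme of finite type over a field \(k\), with a
rational point.
\begin{enumerate}
\item[(i)] If \(X\) is a quantum homogeneous space, then \(X\) is Gorenstein and
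equidimensional.
\item[(ii)] If \(X\) is Gorenstein and equidimensional, then the total space of its
canonical bundle is a quantum homogeneous space. Hence \(X\) is Gorenstein and
equidimensional if and only if some line bundle over \(X\) is a quantum
homogeneous space.
\item[(iii)] \(X\) itself is a quantum homogeneous space in each of the following
cases:
\begin{enumerate}
\item[(a)] \(X\) is a hypersurface in an affine space;
\item[(b)] \(\operatorname{char}k\ne2\), and \(B\) is a connected graded Gorenstein
algebra with a homogeneous non-zero-divisor of odd degree;
\item[(c)] \(k\) is algebraically closed of odd characteristic, and \(X\) is
Gorenstein and equidimensional, of positive dimension, with trivial canonical
bundle.
\end{enumerate}
\item[(iv)] If \(\operatorname{char}k\neq2\), the local ring of \(X\) at a rational
point is a local ring of some quantum homogeneous space if and only if it is
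Gorenstein.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)} any rational point can be taken as the counit.
\end{mtheorem}

We do not know whether the line bundle in (ii) can always be omitted. We also do
not claim that the Hopf algebras we construct are noetherian or finitely
generated.

Part (i) is proved in Section~\ref{sec:necessity} by comparing two local
cohomologies of a Rees algebra. For the converse we never compute a basis of
\(H\). In Section~\ref{sec:links} we show that it is enough to \emph{link} \(B\), by
a suitable filtered bimodule, to a polynomial ring over a finite dimensional
local algebra. Translations of affine space can then be transported to \(B\).
Section~\ref{sec:hyper} constructs a link for hypersurfaces. The main
construction is in Section~\ref{sec:frobenius}, where a link is built from
noncommutative differential forms on a Frobenius algebra.
Section~\ref{sec:inverse} completes the proof.

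\section{Preliminaries}

In this section we collect the facts we need about coideal subalgebras,
canonical modules and matrices. Unadorned tensor products are over \(k\).
Coactions are written \(\rho(b)=b_{(0)}\otimes b_{(1)}\). A comodule algebra is
\textbf{\(H\)-simple} if its only costable ideals are \(0\) and the whole algebra.

\begin{lemma}\label{lem:simple}
A right coideal subalgebra \(B\subseteq H\) over which \(H\) is left faithfully
flat is \(H\)-simple.
\end{lemma}
\begin{proof}
Let \(I\ne0\) be a costable ideal. Then \(IH\) is a nonzero Hopf submodule of
\(H\), so \(IH=H\). Thus \((B/I)\otimes_BH=0\) and \(I=B\).
\end{proof}

Let \(B\) be a finitely generated, equidimensional, Cohen--Macaulay commutative
algebra and let \(P\subseteq B\) be a Noether normalisation. Then \(B\) and \(B/P\)
are projective \(P\)-modules, hence free by the Quillen--Suslin theorem
\cite{La06}. The \textbf{canonical module} \(\omega_B=\Hom_P(B,P)\) does not depend
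on \(P\) up to isomorphism. If \(B\) is a quotient of codimension \(h\) of a
polynomial ring \(A\), then \(\omega_B\cong\Ext^h_A(B,A)\). We have
\(\End_B\omega_B=B\), and \(B\) is Gorenstein exactly when \(\omega_B\) is
invertible. For an invertible \(B\)-module \(L\), the formula for a smooth
morphism gives
\begin{equation}\label{eq:omega}
 \omega_{\Sym L}\cong \Sym L\otimes_B\omega_B\otimes_BL .
\end{equation}
See \cite{BH93,Ha66}. For a polynomial ring \(P\) we write \(P_{\le n}\) for the
polynomials of degree at most \(n\); this space is zero for \(n<0\).

\begin{definition}
A square matrix over an algebra \(E\) is \textbf{totally invertible} if all
matrices obtained from it by repeated transposition and inversion are invertible.
\end{definition}

\begin{lemma}\label{lem:total}
The following matrices are totally invertible:
\begin{enumerate}
\item[(i)] an invertible matrix over a commutative algebra;
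\item[(ii)] a block triangular matrix with totally invertible diagonal blocks;
\item[(iii)] the product over \(E'\otimes E\) of totally invertible matrices over
\(E'\) and over \(E\);
\item[(iv)] a totally invertible matrix over \(E\), regarded over \(E^\op\).
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. In (ii), transposes and inverses are again block triangular,
with the transposed or inverted diagonal blocks. In (iii) the entries of the
two factors commute, so transposition and inversion both reverse the product.
In (iv), the inverse of \(x\) over \(E^\op\) is \(((x^t)^{-1})^t\), computed over \(E\).
\end{proof}

\section{Admissible subalgebras are Gorenstein}\label{sec:necessity}

Here we prove part (i) of the Main Theorem. By Lemma~\ref{lem:simple} it follows
from the next result. The comparison of left and right local cohomology in the
proof is modelled on Van den Bergh \cite{VdB97}.

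\begin{theorem}\label{thm:gorenstein}
Let \(H\) be a Hopf algebra with bijective antipode. Every nonzero, finitely
generated, commutative, \(H\)-simple comodule algebra \(B\) is Gorenstein and
equidimensional.
\end{theorem}
\begin{proof}
Choose a finite dimensional subcomodule \(V\ni1\) which generates \(B\). The Rees
algebra \(R=\bigoplus_n V^nt^n\) is a graded comodule algebra, \(t\) is coinvariant,
and \(R/(t-1)=B\). Let \(\m=R_{>0}\) and \(E^i=H^i_\m(R)\). The graded module \(E^i\)
has finite dimensional components and vanishes in large degrees.

\emph{Step 1.} The algebra \(R\) acts on \(M=R\otimes H\) in two commuting ways: by
multiplication by \(r\otimes1\), and by left multiplication by \(\rho(r)\). Both
commute with the right action of \(H\). So \(M\) is a graded
\((R\otimes R,H)\)-bimodule. Let \(\m_1,\m_2\) be the ideals of \(R\otimes R\)
generated by the two copies of \(\m\).

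We have \(H^i_{\m_1}(M)=E^i\otimes H\), and the second copy of \(R\) acts on it by
left multiplication by \(\rho(r)\). The map
\(r\otimes h\mapsto\rho(r)(1\otimes h)\) is bijective, with inverse
\(r\otimes h\mapsto r_{(0)}\otimes S(r_{(1)})h\). Hence also
\(H^i_{\m_2}(M)\cong E^i\otimes H\), where now the second copy of \(R\) acts on the
factor \(E^i\) alone.

Both modules vanish in large degrees, so both are torsion for \(\m_1\) and for
\(\m_2\). The spectral sequences for a sum of ideals therefore degenerate, and
they identify both with \(H^i_{\m_1+\m_2}(M)\). We obtain a graded, right
\(H\)-linear bijection \(\psi\) of \(E^i\otimes H\) with
\[\psi(re\otimes h)=\rho(r)\,\psi(e\otimes h).\]

\emph{Step 2.} Let \(K^i\) be the graded dual of \(E^i\). Apply \(\Hom_H(-,H)\) to
\(\psi\) in each degree. This gives a bijection \(\psi^\vee\) of \(K^i\otimes H\)
such that \(\psi^\vee(\xi\rho(r))=\psi^\vee(\xi)(r\otimes1)\).

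For a \(B\)-module \(Z\), let \((Z\otimes H)_\rho\) denote \(Z\otimes H\) with \(b\)
acting by right multiplication by \(\rho(b)\). Put \(\Omega=K^i/(t-1)K^i\). Since
\(\rho(t)=t\otimes1\), we get an isomorphism of \(B\)-modules
\begin{equation}\label{eq:twist}
 (\Omega\otimes H)_\rho\cong\Omega\otimes H,
\end{equation}
where the right hand side is a direct sum of copies of \(\Omega\).

If \(b\) annihilates \(\Omega\), then \(\rho(b)\) annihilates \(\Omega\otimes1\) by
\eqref{eq:twist}. Thus the annihilator of \(\Omega\) is costable.

Let \(\tau=\sum f(\Omega)\), summed over \(f\in\Hom_B(\Omega,B)\), be the trace
ideal. The map \(b\otimes h\mapsto(1\otimes h)\rho(b)\) is an isomorphism
\(B\otimes H\to(B\otimes H)_\rho\). Its inverse \(\beta\) sends \(b\otimes1\) to
\(b_{(0)}\otimes S^{-1}(b_{(1)})\). By \eqref{eq:twist}, \(\beta\circ(f\otimes\id)\)
is a \(B\)-linear map from a sum of copies of \(\Omega\) to the free module
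\(B\otimes H\). So its image lies in \(\tau\otimes H\). Hence
\(b_{(0)}\otimes S^{-1}(b_{(1)})\in\tau\otimes H\) for \(b\in\tau\), and \(\tau\) is
costable.

By \(H\)-simplicity, each of these two ideals is \(0\) or \(B\).

\emph{Step 3.} Write \(B\) as a quotient of a polynomial ring \(A\) whose variables,
together with \(1\), map to a basis of \(V\). Apply graded local duality over
\(\Sym V\) and set \(t=1\). This shows that the modules \(\Omega\), as \(i\) varies,
are the modules \(\Ext^j_A(B,A)\).

At a minimal prime of \(B\) of height \(h\) in \(A\), the localisation of
\(\Ext^j_A(B,A)\) is nonzero exactly for \(j=h\). A nonzero \(\Ext^j_A(B,A)\) is
faithful by Step 2, so it is supported at every minimal prime. Hence just one of
these modules is nonzero. Thus \(B\) is Cohen--Macaulay and equidimensional, and
that module is \(\omega_B\).

Localising at a minimal prime shows that \(\Hom_B(\omega_B,B)\ne0\). So the trace
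ideal of \(\omega_B\) is \(B\), and locally \(\omega_B\) has a free summand of rank
one. Since \(\End_B\omega_B=B\), it is locally indecomposable. Therefore it is
invertible.
\end{proof}

\section{Links of filtered algebras}\label{sec:links}

In this section we reduce the construction of a Hopf algebra to the construction
of a single homomorphism, which involves no comultiplication. A
\textbf{filtration} of an algebra \(B\) is an exhaustive chain of finite
dimensional subspaces \(1\in V_0\subseteq V_1\subseteq\cdots\) with
\(V_mV_n\subseteq V_{m+n}\).

\begin{definition}
Let \((B,V_n)\) and \((B',V'_n)\) be filtered commutative algebras and let \(E\) be
an algebra. A \textbf{link} from \(B\) to \(B'\) over \(E\) is an algebra
homomorphism \(\delta:B\to B'\otimes E\) such that, for every \(n\), we have
\(\delta(V_n)\subseteq V'_n\otimes E\) and the matrix \(x_n\) of this map is totally
invertible. Here \(\delta(v_j)=\sum_iv_i'\otimes (x_n)_{ij}\) for bases \((v_j)\) of
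\(V_n\) and \((v_i')\) of \(V_n'\).
\end{definition}

\begin{lemma}\label{lem:links}
Let \(\delta:B\to B'\otimes E\) be a link.
\begin{enumerate}
\item[(i)] If \(\delta':B'\to B''\otimes E'\) is a link, so is
\((\delta'\otimes\id)\delta\).
\item[(ii)] \(\delta\) is also a link over \(E^\op\).
\item[(iii)] There is a link \(\gamma:B'\to B\otimes E\) such that
\(\gamma(b')=b\otimes1\) whenever \(\delta(b)=b'\otimes1\).
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:total} and commutativity of \(B\)
and \(B'\).

For (iii), the map \(\hat\delta:B\otimes E\to B'\otimes E\),
\(b\otimes e\mapsto\delta(b)(1\otimes e)\), is bijective. Use it to transport
multiplication by \(b'\otimes1\) to \(B\otimes E\). The resulting operator commutes
with multiplication by \(B\) and with right multiplication by \(E\). So it is left
multiplication by \(\gamma(b')=\hat\delta^{-1}(b'\otimes1)\). Hence \(\gamma\) is an
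algebra homomorphism, and its matrices are the \(x_n^{-1}\).
\end{proof}

The next lemma is the Hopf envelope construction of Takeuchi, Manin and
Schauenburg \cite{Ta71,Mn88,Sc00}, in the form we need.

\begin{lemma}\label{lem:envelope}
A filtered commutative algebra \(B\) is a comodule algebra over a Hopf algebra
\(H\) with bijective antipode which has the following property. Every link
\(B\to B\otimes E\) equals \((\id\otimes\varphi)\rho\) for an algebra homomorphism
\(\varphi:H\to E\).
\end{lemma}
\begin{proof}
For matrices \(x,y\) let \(x\boxtimes y\) have entries \(x_{ij}y_{kl}\). Let \(H\) be
generated by the entries of matrices \(x_n^{(r)}\) of size \(\dim V_n\), for
\(n\ge0\) and \(r\in\mathbb Z\). We impose two kinds of relations.
\begin{enumerate}
\item[(1)] \((x_n^{(r+1)})^t\) is a two-sided inverse of \(x_n^{(r)}\).
\item[(2)] The unit \(k\to V_0\), the inclusions \(V_n\to V_{n+1}\) and the products
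\(V_m\otimes V_n\to V_{m+n}\) intertwine the matrices \(1\), \(x^{(0)}_n\) and
\(x^{(0)}_m\boxtimes x^{(0)}_n\) attached to their sources and targets.
\end{enumerate}
Putting \(\Delta(x_{ij})=\sum_l x_{il}\otimes x_{lj}\) and
\(\epsilon(x_{ij})=\delta_{ij}\) for each generating matrix makes \(H\) a bialgebra.
By (2), the matrices \(x_n^{(0)}\) make \(B\) a comodule algebra.

Consider the two antihomomorphisms given by
\(x_n^{(r)}\mapsto(x_n^{(r\pm1)})^t\). They preserve (1). A relation in (2) has
the form \(xf=fy\), with \(f\) a scalar matrix. It implies \(x^{-1}f=fy^{-1}\) and
\(f^t(x^t)^{-1}=(y^t)^{-1}f^t\). These are its images under the two
antihomomorphisms, because inversion reverses the order of the entries in a
product \(\boxtimes\). So both are well defined on \(H\). They are mutually inverse,
and the first is an antipode.

The matrices of a link satisfy (2). By total invertibility they extend to
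sequences satisfying (1). This defines \(\varphi\).
\end{proof}

The use of one well-behaved \(H\)-module to prove flatness goes back to
\cite[Thm.~1]{Ta79}.

\begin{proposition}\label{prop:flat}
Let \(\Gamma:B\to B\otimes E\) be a link and \(\chi:B\to k\) a character. Suppose
that a nonzero left \(E\)-module \(\mathcal N\) is free over \(B\) via
\((\chi\otimes\id)\Gamma\). Then \(\iota=(\chi\otimes\id)\rho\) embeds \(B\) as a
right coideal subalgebra in the Hopf algebra \(H\) of Lemma~\ref{lem:envelope},
and \(\epsilon\iota=\chi\). Moreover, \(H\) is projective and faithfully flat over
\(B\) on both sides.
\end{proposition}
\begin{proof}
We have \(\Delta\iota=(\iota\otimes\id)\rho\) and \(\epsilon\iota=\chi\). By
Lemma~\ref{lem:envelope}, \(\mathcal N\) is a left \(H\)-module which is free over
\(B\) via \(\iota\). In particular \(\iota\) is injective.

For a \(B\)-module \(Z\), let \(B\) act on \(Z\otimes H\) by left multiplication by
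\(\rho(b)\). For \(Z=B\) this module is free, by the bijection
\(b\otimes h\mapsto\rho(b)(1\otimes h)\). Hence \(\mathcal N\otimes H\) is a nonzero
free \(B\)-module.

On the other hand, this action is the restriction of the diagonal action of
\(H\). The diagonal \(H\)-module is free, by the bijection
\(n\otimes h\mapsto h_{(1)}n\otimes h_{(2)}\), whose inverse uses \(S^{-1}\). So a
direct sum of copies of \(H\) is a nonzero free left \(B\)-module. Thus \(H\) is
left projective and left faithfully flat.

By Lemma~\ref{lem:links}(ii), \(\Gamma\) also gives a homomorphism \(H\to E^\op\).
So \(\mathcal N\) is a left \(H^\op\)-module with the same action of \(B\). The same
argument for \(H^\op\) proves the statement on the right.
\end{proof}

Let \(P=k[x_1,\dots,x_d]\), let \(F=k\oplus F_1\oplus F_2\oplus\cdots\) be a finite
dimensional commutative graded algebra, and let \(a\geq1\). We filter
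\(F\otimes P\) by
\begin{equation}\label{eq:model}
 V'_n=\bigoplus_jF_j\otimes P_{\le n-ja}.
\end{equation}

\begin{theorem}\label{thm:criterion}
Let \(B\supseteq P\) be a finitely generated, filtered commutative algebra. Let
\(N\ne0\) be a vector space, \(E=\End N\), and let
\[\delta:B\to F\otimes P\otimes E\]
be a \(P\)-linear link. Suppose that \(P\otimes N\) is a free \(B\)-module for the
action obtained by reducing \(\delta\) modulo \(F_{>0}\). Then \(B\) is a quantum
homogeneous space, with any given character \(\chi\) as the counit.
\end{theorem}
\begin{proof}
Put \(B'=F\otimes P\) and let \(\gamma:B'\to B\otimes E\) be the link of
Lemma~\ref{lem:links}(iii). It is \(P\)-linear. Let \(C=k[t_1,\dots,t_d]\). The
translation \(\tau:B'\to B'\otimes C\), which fixes \(F\) and sends \(x_i\) to
\(x_i+t_i\), is a link by Lemma~\ref{lem:total}(i). So
\[\Gamma=(\gamma\otimes\id\otimes\id)(\tau\otimes\id)\delta:
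 B\to B\otimes(E\otimes C\otimes E)\]
is a link. By Proposition~\ref{prop:flat} it remains to show that
\(\mathcal N=N\otimes C\otimes N\) is free over \(B\).

Let \(Y\) be \(N\) with the \(B'\)-action \((\chi\otimes\id)\gamma\). Each \(x_i\) acts on
\(Y\) by the scalar \(\chi(x_i)\). So on \(Y\otimes C\), with the action given by
\(\tau\), it acts by \(\chi(x_i)+t_i\). Hence \(Y\otimes C\cong Y\otimes P\) as modules
over \(F\otimes P\). Since \(F_{>0}\) is nilpotent, this module has a finite
filtration whose factors are direct sums of copies of \(P=B'/F_{>0}B'\).

The \(B\)-module \(\mathcal N\) is obtained from \(Y\otimes C\) by the exact functor
\(Z\mapsto Z\otimes N\), with \(B\) acting through \(\delta\). So it has a finite
filtration whose factors are sums of copies of the free module \(P\otimes N\).
Therefore it is free.
\end{proof}

\begin{remark}\label{rem:rfd}
If \(\dim N<\infty\), then \(H\) may be taken residually finite dimensional.
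Indeed, \(E\otimes C\otimes E\) is then residually finite dimensional. So both
homomorphisms in the proof of Proposition~\ref{prop:flat} vanish on the
intersection of the ideals of finite codimension in \(H\). This intersection is a
Hopf ideal stable under \(S^{-1}\), and the proof applies to the quotient by it.
\end{remark}

\section{Hypersurfaces}\label{sec:hyper}

For a hypersurface a link can be written down at once. It uses a cyclic
determinant of the kind that appears in the construction of Ulrich modules by
Herzog, Ulrich and Backelin \cite{HUB91}.

\begin{theorem}\label{thm:hyper}
Let \(f\) be a nonconstant polynomial and \(B=k[x_1,\dots,x_d,y]/(f)\). For every
character of \(B\), the algebra \(B\) is a quantum homogeneous space with that
counit, in a residually finite dimensional Hopf algebra.
\end{theorem}
\begin{proof}
After a change of variables we may assume that \(f\) is monic of degree \(e\) in
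\(y\) over \(P=k[x_1,\dots,x_d]\). Let \(\Sigma=P[\alpha_1,\dots,\alpha_e]\) be the
universal splitting algebra of \(f\). It is free of rank \(e!\) over \(P\), and it is
free over each of the subalgebras \(P[\alpha_i]\cong B\).

Choose a \(P\)-basis of \(\Sigma\) and use it in each summand to write
\(\Sigma^e=P\otimes N\), with \(\dim N<\infty\). Put \(E=\End N\). The cyclic
permutation \(A\) of the summands lies in \(E\), and
\(\alpha=\operatorname{diag}(\alpha_1,\dots,\alpha_e)\) lies in \(P\otimes E\). As
an \(e\times e\) matrix over \(\Sigma[z]\), the operator \(\alpha+zA\) has
characteristic polynomial
\[\prod_i(T-\alpha_i)-z^e=f(T)-z^e.\]
By the Cayley--Hamilton theorem, \(f(\alpha+zA)=z^e\). So with \(F=k[z]/(z^e)\)
there is a \(P\)-algebra homomorphism
\[\delta:B\to F\otimes P\otimes E,\qquad \delta(y)=\alpha+zA.\]

Let \(a\ge1\) bound the degrees of the coefficients of \(f\) and of the entries of
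\(\alpha\) in \(P\). Filter \(B\) by \(V_n=\bigoplus_{j<e}y^jP_{\le n-ja}\). Then
\(\delta(V_n)\subseteq V_n'\otimes E\). Modulo lower powers of \(z\) we have
\(\delta(y^jp)\equiv z^jpA^j\). So the matrices of \(\delta\) are triangular with
powers of \(A\) on the diagonal, and \(\delta\) is a link by Lemma~\ref{lem:total}.

Modulo \(z\), the element \(y\) acts on the \(i\)-th summand of \(\Sigma^e\) by
\(\alpha_i\). This module is free over \(B\). Now apply
Theorem~\ref{thm:criterion} and Remark~\ref{rem:rfd}.
\end{proof}

\section{Links from Frobenius algebras}\label{sec:frobenius}

A general Gorenstein algebra has no convenient equations, so we use its duality
instead. We first construct a bimodule of differential forms which is free on
both sides. We then use it to combine \(B\) with the algebra of quantum
similitudes of a bilinear form. The resulting ring carries the required link.

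\begin{definition}\label{def:datum}
A \textbf{Frobenius datum} on a commutative algebra \(B\) consists of a polynomial
subalgebra \(P=k[x_1,\dots,x_d]\), a finite dimensional subspace \(W\subseteq B\),
an element \(s\in B\), a \(P\)-algebra automorphism \(\sigma\) with
\(\sigma^2=\id\), and a sign \(\eta=\pm1\). They must satisfy the following.
\begin{enumerate}
\item[(F1)] The elements \(1,w_1,\dots,w_m,s\) form a \(P\)-basis of \(B\), where
\((w_i)\) is a basis of \(W\). We let \(\lambda(b)\in P\) be the coefficient of \(s\)
in \(b\).
\item[(F2)] \(\lambda(Ws)=0=\lambda(s^2)\), and
\(\langle w,w'\rangle=\lambda(ww')\) is a nondegenerate form on \(W\) with values
in \(k\). We let \((w^i)\) be the dual basis.
\item[(F3)] \(\sigma(W)=W\) and \(\sigma(s)=\eta s\).
\item[(F4)] \(\sum_\nu e_\nu\sigma(e^\nu)=0\), where \((e_\nu)=(1,w_i,s)\) and
\((e^\nu)=(s,w^i,1)\).
\end{enumerate}
\end{definition}

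\begin{theorem}\label{thm:frobenius}
An algebra with a Frobenius datum is a quantum homogeneous space, with any given
character as the counit.
\end{theorem}

We fix a datum for the rest of this section. Then \(\lambda\sigma=\eta\lambda\),
and \((e_\nu)\), \((e^\nu)\) are dual bases for the form \(\lambda(bb')\). Hence
\begin{gather}
 \sum e_\nu\lambda(e^\nu b)=b=\sum\lambda(be_\nu)e^\nu,\label{eq:dual}\\
 \sum be_\nu\otimes\sigma(e^\nu)=\sum e_\nu\otimes\sigma(e^\nu)\sigma(b)
 \quad\text{in }B\otimes_PB.\label{eq:casimir}
\end{gather}

\subsection{Differential forms}

Let \(\Omega\) be the kernel of the multiplication \(B\otimes_PB\to B\), and put
\(db=b\otimes1-1\otimes b\). Then \(d\) is a \(P\)-linear derivation. The elements
\(dw_i,ds\) form a basis of \(\Omega\) as a left and as a right \(B\)-module.

By (F4), the element \(c=\sum e_\nu\otimes\sigma(e^\nu)\) lies in \(\Omega\), and
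\begin{equation}\label{eq:c}
 c=\sum de_\nu\,\sigma(e^\nu)=-\sum e_\nu\,d\sigma(e^\nu).
\end{equation}
By \eqref{eq:casimir}, \(Bc=cB\) is a subbimodule. We set \(J=\Omega/Bc\). Since
\((\sigma\otimes\sigma)c=\eta c\), the automorphism \(\sigma\) acts on \(J\).

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item[(i)] The \(dw_i\) form a basis of \(J\) as a left and as a right \(B\)-module,
and \(ds=-\sum dw_i\,\sigma(w^i)\) in \(J\).
\item[(ii)] The element \(\theta=\sum dw_i\otimes d\sigma(w^i)\) of \(J\otimes_BJ\)
satisfies \(b\theta=\theta\sigma(b)\).
\item[(iii)] There is a map \(\kappa:J\otimes_BJ\to B\) with
\(\kappa(b\xi b')=b\kappa(\xi)\sigma(b')\) and
\begin{equation}\label{eq:kappa}
 \kappa(db\otimes db')=\lambda(bb')-b\lambda(b')-\lambda(b)\sigma(b').
\end{equation}
In particular \(\kappa(dw\otimes dw')=\langle w,w'\rangle\) for \(w,w'\in W\).
\end{enumerate}
\end{lemma}
\begin{proof}
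(i) By \eqref{eq:c},
\[c=ds+\sum dw_i\,\sigma(w^i)=-\eta\,ds-\sum w_i\,d\sigma(w^i).\]
So on either side the relation \(c=0\) eliminates the basis element \(ds\).

(ii) Since \(d1=0\), we have \(\theta=\sum de_\nu\otimes d\sigma(e^\nu)\). Apply
\(d\otimes d\) to \eqref{eq:casimir} and use the Leibniz rule:
\[b\theta+db\otimes\sum e_\nu\,d\sigma(e^\nu)
 =\theta\sigma(b)+\sum de_\nu\,\sigma(e^\nu)\otimes d\sigma(b).\]
Both sums vanish in \(J\) by \eqref{eq:c}.

(iii) On \((B\otimes_PB)\otimes_B(B\otimes_PB)=B\otimes_PB\otimes_PB\) put
\[\kappa(b_0\otimes b_1\otimes b_2)=-b_0\lambda(b_1)\sigma(b_2).\]
Let \(\xi=\sum b\otimes b'\in\Omega\). By \eqref{eq:dual},
\[\kappa(c\otimes\xi)=-\eta\,\sigma\Bigl(\sum bb'\Bigr)=0,\qquad
 \kappa(\xi\otimes c)=-\sum bb'=0.\]
So \(\kappa\) induces a map on \(J\otimes_BJ\). Expanding \(db\otimes db'\) and using
\(\lambda(1)=0\) gives \eqref{eq:kappa}.
\end{proof}

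\subsection{The ring $\mathcal D$}

Consider the tensor algebra over \(B\) of the bimodule \(J\otimes W\). For \(v\in W\)
put \(D_v(b)=db\otimes v\). Each \(D_v\) is a \(P\)-linear derivation from \(B\) to this
algebra. The tensor algebra has an automorphism which extends \(\sigma\) and sends
\(D_v(b)\) to \(\eta D_{\sigma v}(\sigma b)\). Let \(\mathcal T\) be the corresponding
skew Laurent polynomial ring, in a variable \(g\). Writing \(u(w,v)=D_v(w)\) for
\(w,v\in W\), we have
\begin{equation}\label{eq:g}
 gb=\sigma(b)g,\qquad g\,u(w,v)=\eta\,u(\sigma w,\sigma v)\,g .
\end{equation}
The subalgebra \(P\) is central in \(\mathcal T\).

Let \(T\subseteq\mathcal T\) be the \(k\)-subalgebra generated by the \(u(w,v)\) and
\(g^{\pm1}\). By Lemma~\ref{lem:J}(i), it is a skew Laurent ring over the free
algebra on \(W\otimes W\), and multiplication gives bijections
\begin{equation}\label{eq:TB}
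 T\otimes B\cong\mathcal T\cong B\otimes T .
\end{equation}
Let \(\mathcal R\subseteq T\) be the span of the elements
\begin{align*}
 r_1(w,w')&=\sum_iu(w,w_i)\,u(w',w^i)-\langle w,w'\rangle g,\\
 r_2(v,v')&=\sum_iu(w_i,v)\,u(\sigma w^i,v')-\langle\sigma v,v'\rangle g ,
\end{align*}
and put \(U=T/T\mathcal RT\) and \(\mathcal D=\mathcal T/\mathcal T\mathcal R\mathcal T\).
Relations of this type define the quantum groups of bilinear forms of
Dubois-Violette and Launer \cite{DL90}; see also \cite{Mr14}.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item[(i)] \(U\ne0\), and multiplication gives
\(U\otimes B\cong\mathcal D\cong B\otimes U\).
\item[(ii)] In \(\mathcal D\) we have
\(\sum_iD_{w_i}(b)D_{w^i}(b')=\kappa(db\otimes db')\,g\) for all \(b,b'\in B\).
\item[(iii)] The matrix \(u=(u(w_i,w_j))\) is totally invertible over \(U\).
\end{enumerate}
\end{lemma}
\begin{proof}
The assignment \(u(w,v)\mapsto\langle w,v\rangle\), \(g\mapsto1\) respects
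\eqref{eq:g}, because \(\langle\sigma w,\sigma v\rangle=\eta\langle w,v\rangle\). It
annihilates \(\mathcal R\). Hence \(U\neq0\).

We claim that \(B\mathcal R=\mathcal RB\). By Lemma~\ref{lem:J}(ii) and
\eqref{eq:g}, \(b\,r_2=r_2\,\sigma(b)\). By Lemma~\ref{lem:J}(iii), the map
\[\pi:J\otimes_BJ\to\mathcal T,\qquad
 \pi(\xi\otimes\xi')=\sum_i(\xi\otimes w_i)(\xi'\otimes w^i)-\kappa(\xi\otimes\xi')g,\]
is a homomorphism of bimodules. It sends \(dw\otimes dw'\) to \(r_1(w,w')\). The
elements \(dw\otimes dw'\) generate \(J\otimes_BJ\) on either side. So the left and
the right \(B\)-spans of the \(r_1(w,w')\) both equal the image of \(\pi\). This
proves the claim, and it also proves (ii).

The claim and \eqref{eq:TB} give
\(\mathcal T\mathcal R\mathcal T=(T\mathcal RT)B=B(T\mathcal RT)\). This proves (i).

For (iii), let \(G=(\langle w_i,w_j\rangle)\). By \eqref{eq:g},
\(u(\sigma w^i,v')=\eta g^{-1}u(w^i,\sigma v')g\). Also
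\(\langle\sigma v,v'\rangle=\eta\langle v,\sigma v'\rangle\). Hence the relations
\(r_1=0\) and \(r_2=0\) read
\[uG^{-1}u^t=gG,\qquad u^tg^{-1}G^{-1}u=G .\]
Thus \(u^{-1}=G^{-1}u^tg^{-1}G^{-1}\) and \((u^t)^{-1}=G^{-1}g^{-1}uG^{-1}\).
Consider the matrices obtained from \(u\) or \(u^t\) by multiplying on both sides by
powers of \(g\) and by invertible scalar matrices. They form a set which is
closed under transposition and inversion.
\end{proof}

\subsection{The link}

\begin{proof}[Proof of Theorem~\ref{thm:frobenius}]
Let \(F=k\oplus W\oplus kz\) be the commutative graded algebra with \(W\) in
degree one, \(z\) in degree two and \(ww'=\langle w,w'\rangle z\). Define
\begin{equation}\label{eq:delta}
 \delta:B\to F\otimes\mathcal D,\qquad
 \delta(b)=1\otimes b+\sum_iw^i\otimes D_{w_i}(b)+z\otimes\lambda(b)g .
\end{equation}
This is a \(P\)-algebra homomorphism. Indeed, the components of
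\(\delta(b)\delta(b')\) and \(\delta(bb')\) in \(W\) agree because the \(D_v\) are
derivations. By Lemma~\ref{lem:D}(ii) and \eqref{eq:kappa}, the coefficient of
\(z\) in \(\delta(b)\delta(b')\) is
\[b\lambda(b')g+\lambda(b)\sigma(b')g+\kappa(db\otimes db')g=\lambda(bb')g .\]

Let \(a\ge1\) bound the degrees of all structure constants of \(B\) over \(P\) in the
basis \((e_\nu)\). Put
\[V_n=P_{\le n}\oplus WP_{\le n-a}\oplus sP_{\le n-2a}.\]
By (F2) this is a filtration of \(B\), and it is \(\sigma\)-stable. In \(J\) we have
\(ds\in dW\cdot W\), and therefore
\begin{align*}
 w\,dw'&=d(ww')-dw\,w'\in dW\cdot V_a,\\
 s\,dw'&=d(sw')-ds\,w'\in dW\cdot V_{2a}.
\end{align*}
Here we used that \(\lambda(ww')\in k\) and \(\lambda(sw')=0\). Since \(P\) is
central, it follows that \(V_n\,dW\subseteq dW\,V_n\). By induction on the length
of a word in the generators of \(U\),
\begin{equation}\label{eq:bounded}
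 V_nU\subseteq UV_n\quad\text{in }\mathcal D .
\end{equation}

Put \(N=U\otimes(k\oplus W\oplus ks)\) and \(E=\End N\). By Lemma~\ref{lem:D}(i),
\(N\ne0\) and \(\mathcal D=N\otimes P\). Left multiplication by \(U\) on \(\mathcal D\)
is given by elements of \(E\). By \eqref{eq:bounded} and the choice of \(a\), left
multiplication by \(V_n\) maps \(N\) into \(N\otimes P_{\le n}\). As \(P_{\le n}\) is
finite dimensional, it is given by elements of \(P_{\le n}\otimes E\). Thus left
multiplication defines a \(P\)-algebra homomorphism \(\mathcal D\to P\otimes E\),
and we regard \(\delta\) as a map \(B\to F\otimes P\otimes E\).

Since \(D_v(s)\in UW\), formula \eqref{eq:delta} gives
\(\delta(W)\subseteq V_a'\otimes E\) and \(\delta(s)\in V'_{2a}\otimes E\), for the
filtration \eqref{eq:model}. By \(P\)-linearity,
\(\delta(V_n)\subseteq V_n'\otimes E\). With respect to the three summands of \(V_n\)
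and of \(V_n'\), the matrix of \(\delta\) is block triangular. Its diagonal blocks
are direct sums of copies of \(1\), of \(u^t\) and of \(g\). By
Lemmas~\ref{lem:D}(iii) and~\ref{lem:total}, \(\delta\) is a link.

Modulo \(F_{>0}\), the algebra \(B\) acts on \(P\otimes N=\mathcal D\) by left
multiplication. This module is free, because \(\mathcal D\cong B\otimes U\). So
Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

It remains to find Frobenius data. We then finish the proof of the Main Theorem
and give some examples.

\begin{proposition}\label{prop:data}
A finitely generated commutative algebra \(B\) has a Frobenius datum in each of
the following cases.
\begin{enumerate}
\item[(a)] \(B=B_0\oplus B_1\) is \(\mathbb Z/2\)-graded, \(B_0\) is Cohen--Macaulay
and equidimensional, and \(B_1\cong\omega_{B_0}\) as a \(B_0\)-module.
\item[(b)] \(\operatorname{char}k\ne2\), and \(B\) is a connected graded Gorenstein
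algebra with a homogeneous non-zero-divisor of odd degree.
\item[(c)] \(k\) is algebraically closed of characteristic \(p>2\), and \(B\) is
Gorenstein and equidimensional, with \(\dim B>0\) and \(\omega_B\cong B\).
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let \(P\subseteq B_0\) be a Noether normalisation and let
\(b_0=1,b_1,\dots,b_l\) be a \(P\)-basis of \(B_0\). Let \(b^0,\dots,b^l\) be the dual
basis of \(B_1\cong\Hom_P(B_0,P)\). Put \(s=b^0\) and let \(W\) be spanned by the
\(b_i\) and \(b^i\) with \(i\ge1\). Then \(\lambda(B_0)=0\) and
\(\lambda(b_ib^j)=\delta_{ij}\), which gives (F2). Let \(\sigma\) be \(1\) on \(B_0\)
and \(-1\) on \(B_1\), and let \(\eta=-1\). The sum in (F4) is
\(\sum_i(-b_ib^i+b^ib_i)=0\).

(b) Let \(P\) be generated by the squares of a homogeneous system of parameters.
Let \(\sigma\) act by \((-1)^n\) in degree \(n\); it fixes \(P\). The \(B\)-module
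\(\Hom_P(B,P)\) is free on a homogeneous element \(\lambda\) of degree \(-D\), where
\(D\) is the top degree of \(B/P_{>0}B\). Since \(B\ne P\), we have \(D>0\), and so
\(\lambda(1)=0\).

Choose \(s\) of degree \(D\) with \(\lambda(s)=1\). Subtracting \(\lambda(s^2)/2\) from
\(s\), we arrange that \(\lambda(s^2)=0\). The orthogonal complement of
\(P\oplus Ps\) for the form \(\lambda(bb')\) has a homogeneous basis. Write its Gram
matrix as \(G_0(1+Z)\), where \(G_0\) is the constant part. The matrix \(Z\) defines a
degree-preserving endomorphism with entries in \(P_{>0}\), so it is nilpotent. It
is self-adjoint for \(G_0\). The change of basis \((1+Z)^{-1/2}\), defined by the
binomial series, gives a homogeneous basis with Gram matrix \(G_0\). Let \(W\) be
its span over \(k\), and let \(\eta=(-1)^D\). Then (F1)--(F3) hold.

By \eqref{eq:casimir}, which does not use (F4), the sum \(q\) in (F4) satisfies
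\(bq=q\sigma(b)\) for all \(b\). Taking for \(b\) a non-zero-divisor of odd degree gives
\(q=0\).

(c) Let \(P'=k[x_1,\dots,x_d]\) be a Noether normalisation and let \(\lambda'\)
generate \(\Hom_{P'}(B,P')\). Let \(b_i\) and \(b^i\) be dual bases for \(\lambda'\).
Choose a multiple \(n\ge6\) of \(p\) with \(n-1>\deg_{x_1}\lambda'(1)\), and put
\(P=k[x_1^n,x_2,\dots,x_d]\). Let \(\lambda(b)\) be the coefficient of \(x_1^{n-1}\)
in \(\lambda'(b)\), with respect to the \(P\)-basis \(1,x_1,\dots,x_1^{n-1}\) of \(P'\).

Then \(\lambda(1)=0\), and \(b_ix_1^j\), \(b^ix_1^{n-1-j}\) are dual bases for
\(\lambda\). Take \(\sigma=\id\) and \(\eta=1\). The sum in (F4) does not depend on the
dual bases, and it equals \(nx_1^{n-1}\sum b_ib^i=0\).

Choose \(s\) as in (b). The orthogonal complement of \(P\oplus Ps\) is a regular
quadratic space over \(P\) of rank at least four. Its reduction at the origin is
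isotropic, since \(k\) is algebraically closed. By a theorem of Ojanguren
\cite{Oj78} (see also \cite[Ch.~VII]{La06}), a regular quadratic space with
isotropic reduction over a polynomial ring over a field of characteristic other
than two is extended from that field. This provides \(W\).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (i) follows from Lemma~\ref{lem:simple} and Theorem~\ref{thm:gorenstein}.

For (ii), put \(L=\omega_B^{-1}\). The total space of the canonical bundle is
\(\Spec\Sym L\). Grade \(\Sym L\) by parity. Its even part \(C=\Sym L^{2}\) is
Gorenstein and equidimensional, and its odd part is \(C\otimes_BL\). By
\eqref{eq:omega},
\[\omega_C\cong C\otimes_B\omega_B\otimes_BL^2\cong C\otimes_BL .\]
So Proposition~\ref{prop:data}(a) and Theorem~\ref{thm:frobenius} apply.
Conversely, if a line bundle over \(X\) is a quantum homogeneous space, then it is
Gorenstein and equidimensional by (i), and hence so is \(X\).

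Part (iii) follows from Theorems~\ref{thm:hyper} and~\ref{thm:frobenius} and
Proposition~\ref{prop:data}(b),(c).

In (iv), necessity follows from (i). A Gorenstein point has an equidimensional
Gorenstein affine neighbourhood \(\Spec C\) with \(\omega_C\cong C\). The algebra
\(C\times C=C[y]/(y^2-1)\) satisfies the hypothesis of
Proposition~\ref{prop:data}(a). So it is a quantum homogeneous space, and it has
the given local ring.
\end{proof}

In terms of the Galois connection the result reads as follows.

\begin{corollary}
Let \(B\) be the coordinate ring of one of the quantum homogeneous spaces in
parts \textup{(ii)} and \textup{(iii)} of the Main Theorem. There are a Hopf
algebra \(H\supseteq B\) and a generalised quotient \(Q\) such that \(B\) and \(Q\) are
corresponding closed elements of \eqref{eq:connection}, and \(H/B\) is a faithfully
flat \(Q\)-Galois extension.
\end{corollary}
\begin{proof}
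Take \(Q=H/HB^+\). Faithful flatness gives \(B={}^{co\,Q}H\) by
\cite[Thm.~1]{Ta79}. The canonical map is bijective because \(Q\) is closed
\cite[\S4.6]{Sz13}.
\end{proof}

\begin{corollary}
Let \(\operatorname{char}k\ne2\). A finitely generated, connected graded
commutative domain is a quantum homogeneous space if and only if it is
Gorenstein.
\end{corollary}
\begin{proof}
The case \(B=k\) is trivial. Otherwise, divide the degrees by their greatest
common divisor. There is then a nonzero element of odd degree, and parts (i) and
(iii)(b) apply.
\end{proof}

\begin{example}
Let \(\operatorname{char}k\ne2\). By Kunz's theorem \cite{Ku70}, a monomial curve
is Gorenstein exactly when its semigroup is symmetric. So the monomial curves
which are quantum homogeneous spaces are exactly the symmetric ones. Thus
\(k[t^3,t^4,t^5]\) is not an admissible subalgebra of any Hopf algebra with
bijective antipode. On the other hand, \(k[t^5,t^6,t^7,t^8]\) is one, although it
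is not a complete intersection.
\end{example}

\begin{example}
Let \(C\) be any finitely generated, equidimensional Cohen--Macaulay algebra with
a character. The trivial extension \(C\oplus\omega_C\), with \(\omega_C^2=0\), is a
quantum homogeneous space by Proposition~\ref{prop:data}(a). So the reduced
scheme underlying a quantum homogeneous space need not be Gorenstein.
\end{example}

\end{document}
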